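# μ-ordinary Hasse invariants and complementary minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hernandez's theorem on the μ-ordinary Hasse invariant of a truncated Barsotti–Tate group with unramified endomorphisms. The divided exterior powers of Verschiebung are defined as adjoints of exterior powers of Frobenius. This works on the whole Dieudonné crystal, over any base and at any level, and it gives the crystalline description and the compatibility with duality at the same time. We then deduce the reducedness of the divisor from the fact that an alternating form is an irreducible polynomial.

**Résumé.** On redémontre les résultats de Hernandez sur l'invariant de Hasse μ-ordinaire à partir de deux énoncés d'algèbre linéaire : l'identité des mineurs complémentaires et l'irréductibilité des formes alternées.

**Contents.** 1. Introduction. 2. Notation and decompositions. 3. The case of a single pair $(V,F)$. 4. Construction over an arbitrary base. 5. The case of a geometric point. 6. Multiplicity of the divisor ${}^\mu\mathrm{Ha}$. 7. Compatibility with duality.

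## 1. Introduction

### 1.1. Chronology

The classical Hasse invariant of a $p$-divisible group in characteristic $p$ is the determinant of Verschiebung on the Hodge bundle. It is invertible exactly at the ordinary points. When the group has extra endomorphisms, their signature can force this determinant to vanish identically. The ordinary locus is then replaced by the μ-ordinary locus, which Wedhorn [W1] proved to be dense in the good reductions of PEL Shimura varieties.

Goldring and Nicole [GN] found a section that detects this locus on unitary Shimura varieties, by dividing an exterior power of the crystalline Frobenius by a power of $p$. Koskivirta and Wedhorn [KW] gave a group-theoretic construction on the stack of $G$-zips. See [GK] and [Na] for later work in that direction.

Hernandez [He] constructed the invariant for truncated Barsotti–Tate groups of large enough level. He divides Verschiebung over smooth bases, and then descends to the stack of all such groups. His proof of duality uses Wedhorn's density theorem, Moonen's classification of μ-ordinary groups, and the display of the universal deformation. His proof of reducedness also uses an auxiliary Shimura variety, the Hodge–Newton decomposition, and Hamacher's theorem on Newton strata. Brasca and Rosso [BR, Appendix] obtained reduced variants for signatures with repetitions.

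The simplest earlier construction known to us is that of Bijakowski and Hernandez [BH], summarized in [B2, §1.2]. It takes place modulo $p$ and needs only the $p$-torsion. The division is replaced by a combination of $V$ and an inverse of $F$ on the conjugate filtration. Bijakowski also gave direct proofs of duality when the signature is parallel [B1], and when the Dieudonné module has what he calls adequate filtrations [B2]. Such filtrations do not exist in general.

### 1.2. Results

Let $\kappa=\mathbb F_{p^f}$ and $\mathcal O=W(\kappa)$, and let $S$ be a $\kappa$-scheme. Let $G/S$ be a truncated Barsotti–Tate group of level $r$ with an action of $\mathcal O$. We allow $1\le r\le\infty$, where $r=\infty$ means that $G$ is $p$-divisible.

The covariant Dieudonné crystal $\mathcal E$ and the sheaves $\omega_G$, $\omega_{G^D}$ decompose according to the $f$ embeddings $\tau$ of $\mathcal O$. Write $p_\tau$ and $q_\tau$ for the ranks of $\omega_{G,\tau}$ and $\omega_{G^D,\tau}$, which we may assume constant. Put

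$$h=p_\tau+q_\tau,\qquad c(q)=\sum_{\tau'}\max(q-q_{\tau'},0),\qquad k_\tau=c(q_\tau).$$

The following is the main theorem of [He] (Théorème 1.2 there), with no restriction on $r$.

**Theorem 1.1.** *There are canonical sections $\mathrm{Ha}_\tau(G)$ of $\det(\omega_{G^D,\tau})^{\otimes(p^f-1)}$, depending only on $G[p]$, with product*

$${}^\mu\mathrm{Ha}(G)\in H^0\big(S,\det(\omega_{G^D})^{\otimes(p^f-1)}\big),$$

*which have the following properties.*

1. *The section ${}^\mu\mathrm{Ha}(G)$ is invertible at $s\in S$ if and only if $G_s$ is μ-ordinary.*
2. *There is a canonical morphism of crystals $\varphi_\tau:\bigwedge^{q_\tau}\mathcal E_\tau\to\bigwedge^{q_\tau}\mathcal E_\tau^{(p^f)}$ with $p^{k_\tau}\varphi_\tau=\bigwedge^{q_\tau}V^f$. Its value on $S$ restricts to $\mathrm{Ha}_\tau(G)$ on the line $\det\omega_{G^D,\tau}$.*
3. *The sections commute with every base change $S'\to S$.*
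4. *A canonical isomorphism $\det(\omega_{G^D,\tau})^{\otimes(p^f-1)}\simeq\det(\omega_{G,\tau})^{\otimes(p^f-1)}$ carries $\mathrm{Ha}_\tau(G)$ to $\mathrm{Ha}_\tau(G^D)$. In particular ${}^\mu\mathrm{Ha}(G)={}^\mu\mathrm{Ha}(G^D)$.*

These sections agree with those of [He] whenever the latter are defined, and their product descends to the reflex field (§4). We also reprove the second theorem of [He] (Théorème 1.3 there), together with its version for the stack.

**Theorem 1.2.** *Let $S$ be the stack of groups $G$ of fixed finite level and signature, or the special fibre of one of the simple PEL Shimura varieties of Example 6.4. Then ${}^\mu\mathrm{Ha}$ defines an effective Cartier divisor on $S$. This divisor is reduced if the $q_\tau$ other than $0$ and $h$ are pairwise distinct.*

### 1.3. Construction

Suppose that $V$ and $F$ are $h\times h$ matrices with $VF=FV=p$. Jacobi's identity says that the minors of size $q$ of $V$ are proportional, up to sign, to the complementary minors of $F$. If $q$ exceeds the rank of $V$ modulo $p$, the former are divisible by a power of $p$, and the latter are the quotients up to a unit. We therefore define the divided map as the adjoint of $\bigwedge^{h-q}F$ for the wedge product.

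Modulo $p$ this recovers the maps of [BH], and the idea of using $F$ to avoid a division is theirs. Defining the maps by adjunction shortens the proof of Theorem 1.1 in three ways:

- It needs no filtration on exterior powers and no passage to a quotient.
- It applies on every thickening, so there is no separate crystalline construction to compare with.
- It is symmetric in $V$ and $F$, so duality is the defining relation applied $f$ times. This extends the determinant argument of [B1] to all signatures.

Thus the proof of Theorem 1.1 involves no stacks, displays or density arguments. For Theorem 1.2 we write the invariant as a polynomial in the entries of $f$ matrices and factor it with Gauss's lemma. No stratification is needed.

Section 2 lists the facts from Dieudonné theory that we use, and Section 3 contains the linear algebra. Parts (2) and (3) of Theorem 1.1 are proved in Section 4, part (1) in Section 5, and part (4) in Section 7. Section 6 proves Theorem 1.2 and is not used elsewhere.

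## 2. Notation and decompositions

Let $\Sigma=\operatorname{Spec}W(\kappa)$ and $\mathcal E=\mathcal Ext^1_{S/\Sigma}(G^D,\mathcal O_{S/\Sigma})$. Let $H=H(G)$ be the value of $\mathcal E$ on the trivial thickening of $S$. We set $p^\infty=0$. We use the following standard facts; see [BBM, §§3.3, 4.3, 5.2–5.3], and [PWZ, §9.3] for a summary in level one.

**(D1)** $\mathcal E$ is a crystal of finite locally free $\mathcal O_{S/\Sigma}/p^r$-modules. It has maps $V:\mathcal E\to\mathcal E^{(p)}$ and $F:\mathcal E^{(p)}\to\mathcal E$ with $FV=p$ and $VF=p$.

**(D2)** There is an exact sequence of vector bundles $0\to\omega_{G^D}\to H\to\omega_G^\vee\to0$. On $S$ we have $\operatorname{im}V=\ker F=\omega_{G^D}^{(p)}$ and $\operatorname{im}F=\ker V$. These data on $S$ depend only on $G[p]$.

**(D3)** $H(G^D)=H^\vee$. Its Verschiebung is $F^\vee$, its Frobenius is $V^\vee$, and its Hodge subbundle $\omega_G$ is the annihilator of $\omega_{G^D}$.

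All of this is functorial in $G$ and commutes with base change.

Let $\mathcal I=\operatorname{Hom}(\mathcal O,W(\kappa))$. We write $\tau-j$ for $\sigma^{-j}\tau$, where $\sigma$ is the Frobenius. The action of $\mathcal O$ gives a decomposition $\mathcal E=\bigoplus_{\tau\in\mathcal I}\mathcal E_\tau$, with

$$V:\mathcal E_\tau\to\mathcal E_{\tau-1}^{(p)},\qquad F:\mathcal E_{\tau-1}^{(p)}\to\mathcal E_\tau .$$

By (D2), all the $H_\tau$ have the same rank $h$, and at each point these two maps have ranks $q_{\tau-1}$ and $h-q_{\tau-1}$.

We write $[a]=\{1,\dots,a\}$. For a basis $(m_i)$ and a subset $I\subset[h]$, we write $m_I$ for the wedge product of the $m_i$, $i\in I$, in increasing order. The complement of $I$ in $[h]$ is $I^c$.

## 3. The case of a single pair $(V,F)$

Let $T$ be a scheme on which $p$ is locally nilpotent.

**Definition 3.1.** A *pair of type $a$* on $T$ consists of vector bundles $M,N$ of rank $h$ and maps $V:M\to N$, $F:N\to M$ with $FV=p$ and $VF=p$, such that $V$ and $F$ have ranks $a$ and $h-a$ at every point.

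The next lemma is a form of the normal decomposition used in the theory of displays [Zi].

**Lemma 3.2.** *Let $A\subset[h]$ have $a$ elements. Locally on $T$ there are bases $(m_i)$ of $M$ and $(n_i)$ of $N$ such that*

$$Vm_i=n_i,\quad Fn_i=pm_i\quad(i\in A),\qquad\qquad Vm_i=pn_i,\quad Fn_i=m_i\quad(i\notin A).$$

We call such bases *adapted to $A$*.

*Proof.* Near a point $t$, choose $m_i$ for $i\in A$ so that the vectors $n_i:=Vm_i$ are independent at $t$. Choose $n_i$ for $i\notin A$ so that the vectors $m_i:=Fn_i$ are independent at $t$. The four relations then hold.

Suppose that $\sum x_im_i=0$ in the fibre at $t$, where $p=0$. Applying $V$ gives $x_i=0$ for $i\in A$. The other $x_i$ then vanish as well. So $(m_i)$ is a basis near $t$, and by symmetry so is $(n_i)$. ∎

**Proposition 3.3.** *For a pair of type $a$, there is a unique system consisting of an isomorphism $\delta:\det M\to\det N$ and linear maps*

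$$V^{[q]}:\textstyle\bigwedge^qM\to\bigwedge^qN,\qquad F^{[h-q]}:\bigwedge^{h-q}N\to\bigwedge^{h-q}M\qquad(0\le q\le h)$$

*such that $V^{[q]}=\bigwedge^qV$ for $q\le a$, $F^{[h-q]}=\bigwedge^{h-q}F$ for $q\ge a$, and*

$$V^{[q]}x\wedge y=\delta\big(x\wedge F^{[h-q]}y\big)\qquad\text{for all }q,x,y. \tag{1}$$

*This system commutes with base change. Moreover:*

- *(a) $p^{\max(q-a,0)}V^{[q]}=\bigwedge^qV$, and $V^{[h]}=\delta$.*
- *(b) For the transposed pair $(M^\vee,N^\vee,F^\vee,V^\vee)$, which has type $h-a$, we have $(F^\vee)^{[h-q]}=(F^{[h-q]})^\vee$.*

*Proof.* We begin with uniqueness, working locally in adapted bases. Relation (1) with $q=a$, $x=m_A$ and $y=n_{A^c}$ forces $\delta(m_{[h]})=n_{[h]}$. For each $q$, one of the two maps is prescribed. The wedge product is a perfect pairing, so (1) determines the other.

By uniqueness, it is enough to prove existence locally, and compatibility with base change is automatic. Put $\delta(m_{[h]})=n_{[h]}$, and for $|I|=q$ put

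$$V^{[q]}m_I=p^{\nu(I)}n_I,\qquad F^{[h-q]}n_{I^c}=p^{\nu(I)}m_{I^c},\qquad \nu(I)=\min\big(|I\setminus A|,\,|A\setminus I|\big). \tag{2}$$

For $x=m_I$ and $y=n_J$, both sides of (1) vanish unless $J=I^c$. In that case both equal $p^{\nu(I)}n_I\wedge n_{I^c}$. Next, we have

$$\big(\textstyle\bigwedge^qV\big)m_I=p^{|I\setminus A|}n_I,\qquad \big(\bigwedge^{h-q}F\big)n_{I^c}=p^{|A\setminus I|}m_{I^c},\qquad |I\setminus A|-|A\setminus I|=q-a.$$

Comparing with (2) gives the two prescribed equalities and (a).

Finally, the dual bases are adapted to $A^c$ for the transposed pair. The exponent $\nu$ does not change when $(I,A)$ is replaced by $(I^c,A^c)$, so (2) gives (b). ∎

## 4. Construction over an arbitrary base

### 4.1. The invariants

Fix $\tau$. For $1\le j\le f$, let

$$V_j:\mathcal E_{\tau-j+1}^{(p^{j-1})}\longrightarrow\mathcal E_{\tau-j}^{(p^j)}$$

be the twist of Verschiebung, and let $F_j$ be the twist of Frobenius in the opposite direction. Thus $V^f=V_f\cdots V_1$ on $\mathcal E_\tau$.

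Let $U\hookrightarrow T$ be an object of the crystalline site. The schemes $U$ and $T$ have the same points and residue fields. Hence, by §2, the value of $(V_j,F_j)$ on $T$ is a pair of type $q_{\tau-j}$ on $T$ modulo $p^r$. Proposition 3.3 commutes with pullback along maps of thickenings, so the $V_j^{[q]}$ are morphisms of crystals. Put

$$\varphi_{\tau,q}=V_f^{[q]}\circ\dots\circ V_1^{[q]}:\ \textstyle\bigwedge^q\mathcal E_\tau\longrightarrow\bigwedge^q\mathcal E_\tau^{(p^f)}.$$

By Proposition 3.3(a), the map $\Delta_\tau:=\varphi_{\tau,h}$ is an isomorphism, and

$$p^{c(q)}\varphi_{\tau,q}=\textstyle\bigwedge^qV^f. \tag{3}$$

Now take $q=q_\tau$, and write $\varphi_\tau=\varphi_{\tau,q_\tau}$ and $L_\tau=\det\omega_{G^D,\tau}\subset\bigwedge^{q_\tau}H_\tau$. The last pair $(V_f,F_f)$ has type $q_\tau$, so the last factor of $\varphi_\tau$ is $\bigwedge^{q_\tau}V_f$. By (D2), the value of $\varphi_\tau$ on $S$ therefore satisfies

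$$\varphi_\tau\big(\textstyle\bigwedge^{q_\tau}H_\tau\big)\subset L_\tau^{(p^f)}=L_\tau^{\otimes p^f}. \tag{4}$$

**Definition 4.1.** The *partial Hasse invariant* $\mathrm{Ha}_\tau(G)\in H^0(S,L_\tau^{\otimes(p^f-1)})$ is the restriction $L_\tau\to L_\tau^{\otimes p^f}$ of $\varphi_\tau$. We put ${}^\mu\mathrm{Ha}(G)=\bigotimes_\tau\mathrm{Ha}_\tau(G)$.

The identification $\bigotimes_\tau L_\tau\simeq\det\omega_{G^D}$ depends on an ordering of $\mathcal I$ only through a sign. This sign disappears in the power $p^f-1$.

By (D2), the invariants depend only on $G[p]$. Equation (3) proves Theorem 1.1(2). Every step commutes with base change, which proves Theorem 1.1(3).

**Remark 4.2.** Suppose that $r>k_\tau$, and let $U\hookrightarrow T$ be a thickening that is flat over $\mathbb Z/p^{k_\tau+1}$. On $T$, any two solutions $\varphi$ of $p^{k_\tau}\varphi=\bigwedge^{q_\tau}V^f$ agree modulo $p$, and hence on $U$. A smooth $\kappa$-scheme has such thickenings locally. So on smooth bases our invariant is that of [He, §4]. On other bases, [He, §8] defines it by pullback from a smooth stack, so the two still agree.

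### 4.2. Descent to the reflex field

Suppose that $S$, $G$ and the action of $\mathcal O$ come from a scheme $S_0$ over a subfield $\kappa_0\subset\kappa$. For example, $\kappa_0$ may be the residue field of the reflex field.

The group $\operatorname{Gal}(\kappa/\kappa_0)$ acts semilinearly on $H$. It commutes with $V$ and $F$, preserves $\omega_{G^D}$, and permutes the $H_\tau$. By the uniqueness in Proposition 3.3, it permutes the $\mathrm{Ha}_\tau(G)$ in the same way. For each $q$, the product $\bigotimes_{q_\tau=q}\mathrm{Ha}_\tau(G)$ is therefore invariant and descends to $S_0$. So does ${}^\mu\mathrm{Ha}(G)$.

## 5. The case of a geometric point

Let $k\supset\kappa$ be algebraically closed, and let $X$ be a $p$-divisible group over $k$ with an action of $\mathcal O$. The value $M=\bigoplus M_\tau$ of its crystal on $W(k)$ is its Dieudonné module, up to a Frobenius twist that does not affect slopes [BBM, 4.2.14]. In this section we view $V$ as a $\sigma^{-1}$-linear endomorphism of $M$.

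Let $\lambda_1\le\dots\le\lambda_h$ be the slopes of $V^f$ on $M_\tau$. They do not depend on $\tau$, since $V$ is bijective after inverting $p$. The Newton and Hodge polygons are the piecewise linear functions on $[0,h]$ whose values at integers are

$$\mathrm{Newt}_{\mathcal O}(q)=\frac{\lambda_1+\dots+\lambda_q}{f},\qquad \mathrm{Hdg}_{\mathcal O}(q)=\frac{c(q)}f .$$

The group $X$ is *μ-ordinary* if these polygons coincide. Every truncated group over $k$ with an action of $\mathcal O$ has the form $X[p^r]$ [W2, Proposition 3.2]. It is called μ-ordinary if some such $X$ is.

We need two basic facts about an injective $\sigma^{-f}$-linear endomorphism of a finite free $W(k)$-module [K1, §1.3]:

- Its slopes are nonnegative, and they are all positive exactly when it is nilpotent modulo $p$.
- The least slope of its $q$-th exterior power is the sum of its $q$ least slopes.

The argument that follows is the usual one; compare [He, §3.3].

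**Proposition 5.1.** *The two polygons meet at the abscissa $q_\tau$ if and only if $\mathrm{Ha}_\tau(X)\ne0$. They coincide if and only if ${}^\mu\mathrm{Ha}(X)\ne0$.*

*Proof.* By (3), the least slope of $\varphi_{\tau,q}$ on $\bigwedge^qM_\tau$ is $f\big(\mathrm{Newt}_{\mathcal O}(q)-\mathrm{Hdg}_{\mathcal O}(q)\big)$. Hence $\mathrm{Newt}_{\mathcal O}\ge\mathrm{Hdg}_{\mathcal O}$, with equality at $q$ exactly when $\varphi_{\tau,q}$ is not nilpotent modulo $p$.

Equality holds at $0$ and $h$, where $\varphi_{\tau,q}$ is bijective. For $q=q_\tau$, the reduction of $\varphi_\tau$ has image in the line $L_\tau$ by (4), and it acts on that line by $\mathrm{Ha}_\tau(X)$. So it is nilpotent exactly when $\mathrm{Ha}_\tau(X)=0$. This proves the first assertion.

The Hodge polygon is affine between consecutive elements of $\{0,h\}\cup\{q_\tau:\tau\in\mathcal I\}$. A convex function that lies above it and meets it at all these points is equal to it. This proves the second assertion. ∎

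Since ${}^\mu\mathrm{Ha}(X)={}^\mu\mathrm{Ha}(X[p^r])$, Theorem 1.1(1) follows by base change to a geometric point over $s$.

## 6. Multiplicity of the divisor ${}^\mu\mathrm{Ha}$

In this section $k$ is an algebraic closure of $\kappa$, and $\mathcal I^*=\{\tau:0<q_\tau<h\}$. For $\tau\notin\mathcal I^*$, the invariant $\mathrm{Ha}_\tau$ is $1$ or $\Delta_\tau$, and so it is invertible.

For $\tau\in\mathcal I^*$, let $n=n_\tau\le f$ be the least positive integer with $q_{\tau-n}=q_\tau$. As in (4), the composite $V_n^{[q_\tau]}\cdots V_1^{[q_\tau]}$ induces a map

$$\mathrm{ha}_\tau:L_\tau\longrightarrow L_{\tau-n}^{\otimes p^n}.$$

Cutting the composite $\varphi_\tau$ after each pair of type $q_\tau$ gives

$$\mathrm{Ha}_\tau=\prod_{0\le j<f,\ \ q_{\tau-j}=q_\tau}\mathrm{ha}_{\tau-j}^{\,p^j}. \tag{5}$$

Factorizations of this kind appear in [He, §9] and [BR]. We will show that the product of the $\mathrm{ha}_\tau$ defines a reduced divisor.

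### 6.1. Irreducible polynomials

**Lemma 6.1.** *Let $K$ be a field and $q\ge1$. A nonzero alternating multilinear form $\ell(x_1,\dots,x_q)$ on $K^h$ is an irreducible polynomial in the coordinates of the $x_i$.*

*Proof.* Suppose that $\ell=PQ$ with $P$ and $Q$ nonconstant. Since $\ell$ has degree one in each vector $x_i$, each $x_i$ occurs in exactly one factor. Choose $x_i$ occurring in $P$ and $x_j$ occurring in $Q$. Substituting $x_i$ for $x_j$ leaves $P$ unchanged and only renames variables of $Q$. The product stays nonzero, whereas $\ell$ becomes zero. ∎

Let $(e_i)$ be the standard basis of $k^h$. Let $\pi_a$ be the projector of $\bigwedge^qk^h$ that fixes $e_I$ if $I\subset[a]$ or $I\supset[a]$, and kills the other $e_I$. By (2), it is the matrix of $V^{[q]}$ in characteristic $p$, in bases adapted to $[a]$. If $0<q<h$ and $a\neq q$, then $\pi_a$ fixes at least two of the $e_I$.

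Let $(g_\tau)_{\tau\in\mathcal I}$ be $h\times h$ matrices of independent indeterminates. Write $g^{(p^j)}$ for the matrix of $p^j$-th powers of the entries of $g$. Fix $\tau\in\mathcal I^*$, and put $q=q_\tau$ and $n=n_\tau$. Define linear forms on $\bigwedge^qk^h$, with polynomial coefficients, by

$$\ell_n=e_{[q]}^*,\qquad \ell_j=\ell_{j+1}\circ\textstyle\bigwedge^qg_{\tau-j}^{(p^j)}\circ\pi_{q_{\tau-j}}\qquad(1\le j<n).$$

The form $\ell_j$ involves only the matrices $g_{\tau-i}$ with $j\le i<n$. Put

$$Q_\tau=\ell_1\big(g_\tau e_1\wedge\dots\wedge g_\tau e_q\big).$$

**Proposition 6.2.** *The polynomials $Q_\tau$, for $\tau\in\mathcal I^*$, are irreducible and pairwise non-proportional.*

*Proof.* We show by descending induction on $j$ that the locus $\ell_j=0$ has codimension at least $2$ in the affine space of all $(g_{\tau'})$. For $j=n$ it is empty.

Let $j<n$. Then $q_{\tau-j}\ne q$, so $\pi_{q_{\tau-j}}$ fixes two distinct vectors $e_I$ and $e_J$. Give values in $k$ to all the matrices except $g_{\tau-j}$, in such a way that $\ell_{j+1}\ne0$. By Lemma 6.1, the polynomials

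$$g\mapsto\ell_{j+1}\big((\textstyle\bigwedge^qg)e_I\big)\qquad\text{and}\qquad g\mapsto\ell_{j+1}\big((\textstyle\bigwedge^qg)e_J\big)$$

are irreducible. They involve different sets of columns of $g$, so their common zeros have codimension at least $2$. The map $g\mapsto g^{(p^j)}$ is a homeomorphism. Hence the values of $g_{\tau-j}$ for which $\ell_j=0$ also form a set of codimension at least $2$. This holds in every fibre outside the locus $\ell_{j+1}=0$, which itself has codimension at least $2$. The induction is complete.

In particular, the coefficients of $\ell_1$ have no common factor in the polynomial ring $R$ generated by the entries of the $g_{\tau'}$, $\tau'\ne\tau$. Up to sign, they are the coefficients of $Q_\tau$ as a polynomial in the entries of $g_\tau$. So $Q_\tau$ is primitive over $R$. It is irreducible over $\operatorname{Frac}R$ by Lemma 6.1, and therefore irreducible by Gauss's lemma.

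Finally, $Q_\tau$ has degree one in some entry of $g_\tau$. For $\tau'\neq\tau$, the polynomial $Q_{\tau'}$ involves the entries of $g_\tau$ only through their $p$-th powers, if at all. So the two are not proportional. ∎

### 6.2. Versal families

**Definition 6.3.** A family $G/S$ is *versal* if $S$ is a smooth $k$-scheme and the following holds at each $s\in S(k)$. We can write $G_s=X[p^r]$ with $X$ $p$-divisible, in such a way that for every deformation $X'$ of $X$ over $D=k[t]/(t^2)$, the deformation $X'[p^r]$ of $G_s$ comes from a tangent vector at $s$. All groups here carry an action of $\mathcal O$.

**Example 6.4.** (i) The stack of groups $G$ of fixed finite level and signature is a smooth algebraic stack [W2, Proposition 1.8 and Corollary 3.3]. Each of its smooth charts over $k$ is versal. Indeed, $X$ exists as in §5, and the tangent vector exists because the chart is formally smooth.

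(ii) Consider a simple unitary Shimura variety of Kottwitz [Ko] with hyperspecial level at $p$. As in [He, §9.1], assume that $p$ is inert in the totally real field, with completed ring of integers $\mathcal O$, and that it splits in the CM field. The special fibre is smooth. The $p$-divisible group of the universal abelian scheme is Morita equivalent to $G\times G^D$, and the polarization exchanges the two factors. By the Serre–Tate theorem [K2, 1.2.1], the deformations of a point $s$ are those of $G_s$ with its action of $\mathcal O$. So $G$ is versal on the special fibre over $k$.

Let $G/S$ be versal. A *frame* of $G$ over an $S$-scheme consists of two bases $u_\tau$ and $m_\tau$ of each $H_\tau$, such that:

- the first $q_\tau$ vectors of $u_\tau$ span $\omega_{G^D,\tau}$;
- the bases $m_\tau$ and $u_{\tau-1}^{(p)}$ are adapted to $[q_{\tau-1}]$ for the pair $H_\tau\rightleftarrows H_{\tau-1}^{(p)}$.

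The choices of $u$ form a torsor under a product of parabolic subgroups of $\mathrm{GL}_h$. Given $u$, we must take $m_{\tau,i}=Fu_{\tau-1,i}^{(p)}$ for $i>q_{\tau-1}$. For $i\le q_{\tau-1}$, we may take for $m_{\tau,i}$ any preimage of $u_{\tau-1,i}^{(p)}$ under $V$, by (D2) and the proof of Lemma 3.2. These choices form a torsor under a vector bundle. So the scheme of frames $\widetilde S$ is smooth and surjective over $S$.

Define $\gamma:\widetilde S\to\mathrm{GL}_h^{\mathcal I}$ by the change-of-basis matrices $g_\tau$ with $u_\tau=m_\tau g_\tau$. In the bases $u_\tau$ and $u_{\tau-1}^{(p)}$, the map $V^{[q]}$ has matrix $\pi_{q_{\tau-1}}\circ\bigwedge^qg_\tau$. Therefore, in the trivializations given by $u$,

$$\mathrm{ha}_\tau=\gamma^*Q_\tau\quad\text{on }\widetilde S. \tag{6}$$

The next lemma is the smoothness of the map to the stack of $F$-zips, written in the usual presentation of that stack; compare [MW], [PWZ] and [Zh]. We include its proof.

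**Lemma 6.5.** *The morphism $\gamma$ is smooth.*

*Proof.* Both schemes are smooth over $k$, so it suffices to show that $\gamma$ is surjective on tangent spaces. Let $(s,u,m)\in\widetilde S(k)$ have image $g$, and let $g'\in\mathrm{GL}_h(D)^{\mathcal I}$ lift $g$. Choose $X$ as in Definition 6.3.

Put $u'_\tau=m_\tau g'_\tau$. This is a basis of $H(X)_\tau\otimes_kD$, and its first $q_\tau$ vectors span a lift of the Hodge filtration. By Grothendieck–Messing theory [Me, V.1.6], this lift is the Hodge filtration of a deformation $X'$ of $X$ with its action of $\mathcal O$. Here $H(X')=H(X)\otimes_kD$, and $V$ and $F$ are obtained by extension of scalars.

The Frobenius of $D$ kills $t$, so $u'^{(p)}=u^{(p)}$. Hence $(u',m)$ is a frame of $X'$. By versality, it defines a tangent vector of $\widetilde S$ at $(s,u,m)$, and its image is $g'$. ∎

**Theorem 6.6.** *If $G/S$ is versal, then $\prod_{\tau\in\mathcal I^*}\mathrm{ha}_\tau$ defines a reduced effective Cartier divisor on $S$.*

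*Proof.* By Proposition 6.2, the product of the $Q_\tau$ is nonzero and squarefree. It therefore defines a reduced Cartier divisor on $\mathrm{GL}_h^{\mathcal I}$. Its pullback by the smooth map $\gamma$ is again a reduced Cartier divisor. By (6), this pullback is the zero scheme of $\prod\mathrm{ha}_\tau$ on $\widetilde S$. Both properties descend along the faithfully flat map $\widetilde S\to S$. ∎

*Proof of Theorem 1.2.* We may extend scalars to $k$ and, for the stack, pass to a smooth chart. The family is then versal by Example 6.4. By (5), the section ${}^\mu\mathrm{Ha}$ is an invertible section times a product of powers of the $\mathrm{ha}_\tau$. So it defines a Cartier divisor, by Theorem 6.6. If the $q_\tau$ with $\tau\in\mathcal I^*$ are distinct, then $\mathrm{Ha}_\tau=\mathrm{ha}_\tau$ for all $\tau\in\mathcal I^*$, and the divisor is reduced. ∎

## 7. Compatibility with duality

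We return to an arbitrary $\kappa$-scheme $S$, and evaluate all crystals on $S$. Fix $\tau$ and put $q=q_\tau$, so that $h-q=p_\tau$. The wedge product gives an isomorphism

$$w:\textstyle\bigwedge^qH_\tau\xrightarrow{\ \sim\ }\bigwedge^{h-q}H_\tau^\vee\otimes\det H_\tau,\qquad x\mapsto(y\mapsto x\wedge y).$$

Since $\omega_{G,\tau}$ is the annihilator of $\omega_{G^D,\tau}$, it restricts to an isomorphism

$$\det\omega_{G^D,\tau}\simeq\det\omega_{G,\tau}\otimes\det H_\tau. \tag{7}$$

The isomorphism $\Delta_\tau$ of §4.1 trivializes $(\det H_\tau)^{\otimes(p^f-1)}$. Together with (7), it gives a canonical isomorphism

$$\det(\omega_{G^D,\tau})^{\otimes(p^f-1)}\simeq\det(\omega_{G,\tau})^{\otimes(p^f-1)}, \tag{8}$$

which commutes with base change.

**Theorem 7.1.** *The isomorphism (8) carries $\mathrm{Ha}_\tau(G)$ to $\mathrm{Ha}_\tau(G^D)$.*

*Proof.* Put $\psi=F_1^{[h-q]}\circ\dots\circ F_f^{[h-q]}$. Applying (1) to the $f$ pairs $(V_j,F_j)$ in turn gives

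$$\varphi_\tau(x)\wedge y=\Delta_\tau\big(x\wedge\psi(y)\big)\qquad\text{for }x\in\textstyle\bigwedge^qH_\tau,\ \ y\in\bigwedge^{h-q}H_\tau^{(p^f)}.$$

By (D3) and Proposition 3.3(b), the transpose $\psi^\vee$ is the map $\varphi_\tau$ of the group $G^D$. So this identity says that

$$w^{(p^f)}\circ\varphi_\tau(G)=\big(\varphi_\tau(G^D)\otimes\Delta_\tau\big)\circ w.$$

Restricting to the line (7) gives $\mathrm{Ha}_\tau(G)=\mathrm{Ha}_\tau(G^D)\otimes\Delta_\tau$, as required. ∎

Taking the product over $\tau$ gives Theorem 1.1(4), and completes the proof of Theorem 1.1.
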